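\documentclass[10pt]{article}

\usepackage[a4paper,text={140mm,222mm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{titlesec}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}{\centering\normalfont\scshape}{\thesection.}{0.5em}{}
\titlespacing*{\section}{0pt}{1.6ex plus .4ex minus .2ex}{0.9ex}
\newtheoremstyle{bika}{0.9ex}{0.9ex}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{bika}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewenvironment{proof}[1][Proof]{\par\noindent\textit{#1}.\ }{\hfill$\square$\par\smallskip}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\pr}{pr}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{center}
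{\large Validity of a corrected Welch--Satterthwaite solution,\\ with and without normality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
The Welch--Satterthwaite interval is the standard method for comparing means when
variances are unequal, although its coverage can fall below the nominal level. It is
proved here that subtracting $2(z^2+1)/3$ from the degrees of freedom of each sample,
where $z$ is the normal critical value, guarantees the coverage for any number of normal
samples and all variances. At the 95\% level the correction is $3.23$, and five
observations per sample suffice. At confidence levels of 95\% and above the guarantee
extends to arbitrary scale mixtures of normal errors, with a different law for every
observation. Both statements hold for a shorter interval in closed form, whose coverage
under normality exceeds the nominal level by only $O(\nu^{-2})$, where $\nu$ is the
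smallest number of degrees of freedom. The proof bounds the squared half-width from below
by a quadratic form, selected by a fixed-point argument, and verifies a condition on two
spectral moments. An explicit finite-sample bound on the size of the uncorrected Welch
test follows.

\medskip\noindent
{\itshape Some key words}: Behrens--Fisher problem; Confidence interval; Effective degrees
of freedom; Measurement uncertainty; Scale mixture; Welch's test.

\section{Introduction}

\citet{Taraldsen26} recently proved that the fiducial interval of \citet{Fisher35} for a
linear combination of normal means is conservative, as the computations of
\citet{Robinson76} had indicated. The intervals of \citet{Hsu38} and \citet{Banerjee61}
are also conservative. With $\nu$ degrees of freedom per sample, all three have excess
coverage of order $1/\nu$, and the excess does not disappear as more samples are
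combined. Practice, including the evaluation of measurement uncertainty \citep{JCGM08},
relies instead on the solution of \citet{Satterthwaite46} and \citet{Welch47}. Its error
is of order $1/\nu^2$, but it can have the wrong sign \citep{Wang71,WangLiu26}, and
\citet{Linnik64} showed that no sufficiently regular critical function is exact. Less is
known without normality. \citet{BakirovSzekely06} proved that the one-sample Student test
remains valid for normal scale mixtures at significance levels up to $0.083$, and
\citet{IbragimovMuller16} obtained the same conclusion for two samples of at most 50
observations, using the degrees of freedom of the smaller sample.

Theorem~\ref{thm:main} and Proposition~\ref{prop:accuracy} show that one explicit
interval, for any number of samples, has guaranteed coverage, the accuracy of Welch's
solution and the robustness of Student's. Three earlier ideas are used. The comparison of
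the threshold with a simpler one that depends on the true variances is from
\citet{Taraldsen26}, who used a geometric mean. A fixed quadratic threshold was used by
\citet{Banerjee61}. The treatment of unequal scales through a characteristic polynomial
is from \citet{BakirovSzekely06}.

\section{The supporting inequality and the moment condition}
\label{sec:ineq}

Consider $k$ samples $Y_{i1},\ldots,Y_{in_i}$ with centres $\mu_i$. After rescaling the
samples, any linear combination of the centres becomes $\sum_i\mu_i$. Put $\nu_i=n_i-1$,
\[
X=\sum_{i=1}^k(\bar Y_i-\mu_i),\qquad
S_i^2=\frac1{n_i\nu_i}\sum_{j=1}^{n_i}(Y_{ij}-\bar Y_i)^2,\qquad
\norm S^2=\sum_{i=1}^kS_i^2 .
\]
In the \emph{normal model} $X,S_1,\ldots,S_k$ are independent,
$X\sim N(0,\sum_i\sigma_i^2)$ and $\nu_iS_i^2/\sigma_i^2\sim\chi^2_{\nu_i}$. Only these
distributions are used, so the $\nu_i$ need not be integers. In the \emph{mixture model}
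$Y_{ij}=\mu_i+\sigma_{ij}Z_{ij}$, where the $Z_{ij}$ are independent standard normal
variables, and the array of scales $\sigma_{ij}>0$ is independent of them and has an
arbitrary joint law. This includes Student, Cauchy, Laplace, logistic, symmetric stable
and scale-contaminated normal errors, and any pattern of unequal variances within the samples.

Let $Z$ be standard normal and let $T_\nu$ be a Student variable. Fix $\varepsilon$, and
define $z$ and $t_\nu$ by $\pr(\abs Z>z)=\pr(\abs{T_\nu}>t_\nu)=\varepsilon$. Put
\[
\gamma=\frac{z^2+1}2,\qquad \eta=\frac{z^2-1}2,\qquad \kappa=\frac{4\gamma}3 .
\]
It is assumed throughout that $z\ge1$, which holds for $\varepsilon\le0.317$, and that
$\nu_i>\kappa$ for all $i$. The two half-widths to be studied are $d(S)$ and
$t_{\hat\nu}\norm S$, where
\begin{equation}\label{eq:d}
d(s)^2=z^2\Big(\norm s^2+\frac{\gamma}{\norm s^2}\sum_{i=1}^k\frac{s_i^4}{\nu_i-\kappa}\Big),
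\qquad
\hat\nu=\frac{\norm S^4}{\sum_iS_i^4/(\nu_i-\kappa)} .
\end{equation}
With $\kappa$ replaced by $0$, the first agrees to first order with the series of
\citet{Welch47}, and the second is the Welch--Satterthwaite half-width.

The function $d^2$ will be bounded below by quadratic forms. For a probability vector
$p=(p_1,\ldots,p_k)$ define
\begin{equation}\label{eq:lambda}
\begin{gathered}
f=\sum_i\frac{p_i^2}{\nu_i},\qquad M=\frac{z^2}{1+\eta f},\qquad
\xi_i=\frac{Mp_i}{\nu_i},\qquad \bar\xi=\sum_ip_i\xi_i=Mf,\\
\theta_i=1+\frac{\bar\xi-\xi_i}{z^2},\qquad \lambda_i=\frac{M}{(1-\xi_i)\theta_i}.
\end{gathered}
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:ident}
\sum_i\nu_i\xi_i=M,\qquad \sum_i\nu_i\xi_i^2=M\bar\xi,\qquad M+\eta\bar\xi=z^2,\qquad
\sum_ip_i\theta_i=1 .
\end{equation}
Since $(1-p_i)(\nu_i-\eta p_i)\ge0$, also
\begin{equation}\label{eq:b0}
\xi_i\le\frac{z^2p_i}{\nu_i+\eta p_i^2}\le\frac{z^2}{\nu_i+\eta}<\frac{z^2}{\kappa+\eta}=1-b_0,
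\qquad b_0=\frac{\eta+1}{7\eta+4}>\frac17 .
\end{equation}
Thus $\lambda(p)$ has positive coordinates and is continuous in $p$.

\begin{proposition}\label{prop:support}
{\upshape(i)} For every probability vector $p$ and every $s\in(0,\infty)^k$,
\begin{equation}\label{eq:support}
\sum_i\lambda_i(p)s_i^2\le d(s)^2 .
\end{equation}
{\upshape(ii)} Let $x:(0,\infty)^k\to(0,1)^k$ be continuous and satisfy
\begin{equation}\label{eq:norm}
\sum_i\frac{\nu_i\,x_i(\lambda)}{\lambda_i\{1-x_i(\lambda)\}}=1\qquad\text{for all }\lambda .
\end{equation}
Then $x(\lambda(p))=\xi(p)$ for some $p$.
\end{proposition}

\begin{proof}
(i) Fix $i$ and suppress the index. Put $y=p/\nu$, $f_0=py\le f$ and
$\tau=\gamma/\nu<3/4$. Then
\[
\frac{z^2}{\lambda}=(1+\gamma f)\psi(f),\qquad
\psi(u)=\Big(1-\frac{z^2y}{1+\eta u}\Big)\Big(1-\frac{y}{1+\gamma u}\Big).
\]
On $[f_0,\infty)$ both factors of $\psi$ are nondecreasing, and they are positive by
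\eqref{eq:b0} and $y<1$. Hence $\psi(f)\ge\psi(f_0)$. From $f_0\le y$ it follows that
$1+\gamma f_0-y\le1+\eta f_0$, so
\[
(1+\gamma f_0)\psi(f_0)\ge1+\gamma f_0-y-z^2y=1-\tau p(2-p)=:H>0 .
\]
As $1+\gamma f_0=H+2\tau p$, this gives $1/\psi(f)\le1+2\tau p/H$. With
$\beta_i=s_i^2/\norm s^2$ and $\gamma f=\sum_i\tau_ip_i^2$, therefore,
\[
\sum_i\frac{\beta_i\lambda_i}{z^2}-1
\le\frac1{1+\gamma f}\sum_i\tau_i\Big(\frac{2\beta_ip_i}{H_i}-p_i^2\Big)
\le\sum_i\frac{\tau_i\beta_i^2}{H_i^2(1+\tau_ip_i^2)} .
\]
For $a=p-2/3$ and $q=\tau p^2(2-p)$, expansion gives
\[
H^2(1+\tau p^2)=1-\tfrac43\tau+\tau(3a^2-3aq+q^2)\ge1-\tfrac43\tau .
\]
Now \eqref{eq:support} follows from $\tau/(1-4\tau/3)=\gamma/(\nu-\kappa)$.

(ii) Brouwer's theorem gives a probability vector $p$ and a number $M'>0$ with
$\nu_ix_i(\lambda(p))=M'p_i$ for all $i$. The function
$m\mapsto\sum_imp_i/\{\lambda_i(1-mp_i/\nu_i)\}$ is strictly increasing on
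$(0,\min_i\nu_i/p_i)$, an interval containing $M$ and $M'$. It equals $1$ at $M'$ by
\eqref{eq:norm}, and at $M$ by \eqref{eq:ident}. Hence $M'=M$.
\end{proof}

A random variable $W\ge0$ satisfies the \emph{moment condition} if there is a finite sum
$L(u)=\sum_lm_l\log(1+ua_l)$, with $m_l,a_l>0$, such that
$\E e^{-uW/2}\le e^{-L(u)/2}$ for $u>1$ and the numbers $M_1=L'(1)>0$ and $M_2=-L''(1)$
obey
\begin{equation}\label{eq:moment}
M_1^2-z^2M_1+\eta M_2\ge0 .
\end{equation}
In terms of $x_l=a_l/(1+a_l)$ they are the moments $M_1=\sum_lm_lx_l$ and
$M_2=\sum_lm_lx_l^2$.

\section{The main result}
\label{sec:main}

The upper bound in the first lemma comes from an inequality of \citet{Wallace59}, and
lower bounds of this kind are given by \citet{FujikoshiMukaihata93}. Proofs are included
in order to cover all real $\nu$.

\begin{lemma}\label{lem:student}
For $\nu>0$, $t_\nu^2\ge z^2(1+\gamma/\nu)$. For $\nu>\gamma$,
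$t_\nu^2\le z^2/(1-\gamma/\nu)$.
\end{lemma}

\begin{proof}
Let $\nu>\gamma$. The density of $\log(1+T_\nu^2/\nu)$ is proportional to
$e^{-(\nu-1/2)y/2}\{\sinh(y/2)\}^{-1/2}$, and its ratio to the density of
$Z^2/(\nu-1/2)$ is decreasing. Hence $\log(1+t_\nu^2/\nu)\le y_0$, where
$y_0=z^2/(\nu-1/2)<2$. The upper bound follows from $e^{y_0}-1\le y_0/(1-y_0/2)$.

For the lower bound put $a=1/\nu$ and $c=1+a/2$. For $x\ge0$ put $v=ax^2$,
$y(x)=x(c+v/2)^{1/2}$ and $P=1+ay^2=1+cv+v^2/2$. Let $R(x)$ be the ratio of the derivatives
of $\pr\{\abs{T_\nu}\le y(x)\}$ and $\pr(\abs Z\le x)$. Up to an additive constant,
\[
2a\log R=v-(1+a)\log P+2a\log(c+v)-a\log(2c+v).
\]
The derivative with respect to $v$, multiplied by $P(c+v)(2c+v)$, is
\[
\tfrac12v^4+\tfrac32cv^3+\big(1+\tfrac12a+\tfrac14a^2\big)v^2
-\tfrac14a(a+1)(a+6)v-\tfrac12a^2c(a+5).
\]
By Descartes' rule of signs, $R$ first decreases and then increases. The inequality
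$\Gamma(x+1)^2>(x+1/4)\Gamma(x+1/2)^2$ for $x>0$ \citep{Watson59}, taken at $x=\nu/2$, says that
$R(0)<1$. So $\pr\{\abs{T_\nu}\le y(x)\}-\pr(\abs Z\le x)$, which vanishes at $0$ and
$\infty$, first decreases and then increases, and is never positive. This gives
$t_\nu^2\ge y(z)^2=z^2(1+\gamma/\nu)$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $W$ satisfies the moment condition and is independent of $Z$, then
$\pr(Z^2>W)\le\varepsilon$.
\end{lemma}

\begin{proof}
Put $\bar x=M_2/M_1\in(0,1)$, $\nu=M_1/\bar x$ and $a=\bar x/(1-\bar x)$. The function
$x\mapsto1/(1+vx)$ is convex on $(0,1)$ for each $v\ge-1$, so Jensen's inequality gives
\[
L(u)=\sum_lm_lx_l\int_{-1}^{u-1}\frac{dv}{1+vx_l}
\ge M_1\int_{-1}^{u-1}\frac{dv}{1+v\bar x}=\nu\log(1+ua).
\]
Thus $\E e^{-uW/2}\le\E e^{-ua\chi^2_\nu/2}$ for $u>1$. The formula of \citet{Craig91},
\begin{equation}\label{eq:craig}
h(q):=\pr(Z^2>q)=\frac2\pi\int_0^{\pi/2}\exp\Big(-\frac{q}{2\sin^2\phi}\Big)\,d\phi ,
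\end{equation}
then yields $\pr(Z^2>W)\le\pr(T_\nu^2>\nu a)$. Condition \eqref{eq:moment} reads
$\bar x(\nu+\eta)\ge z^2$. Since $z^2-\eta=\gamma$, it implies $\nu>\gamma$ and
$a\ge z^2/(\nu-\gamma)$. Hence $\nu a\ge t_\nu^2$ by Lemma~\ref{lem:student}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge1$, $z\ge1$ and $\nu_i>\kappa=2(z^2+1)/3$ for all $i$. In the normal model, for
all variances,
\begin{equation}\label{eq:main}
\pr\big(\abs X\le t_{\hat\nu}\norm S\big)\ge\pr\big(\abs X\le d(S)\big)\ge1-\varepsilon .
\end{equation}
If $z^2\ge1+2\sqrt2$, and in particular if $\varepsilon\le0.05$, then \eqref{eq:main} also
holds in the mixture model, for every law of the scales.
\end{theorem}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:student}, since
$d(S)^2=z^2(1+\gamma/\hat\nu)\norm S^2$. For the second it suffices, by
\eqref{eq:support}, to find one $p$, which may depend on the unknown variances, such that
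\begin{equation}\label{eq:goal}
\pr\Big(X^2>\sum_i\lambda_i(p)S_i^2\Big)\le\varepsilon .
\end{equation}

\textit{Step 1: the normal model.} Assume $\sum_i\sigma_i^2=1$ without loss of generality.
The map $x_i(\lambda)=\lambda_i\sigma_i^2/(\nu_i+\lambda_i\sigma_i^2)$ satisfies
\eqref{eq:norm}; take $p$ from Proposition~\ref{prop:support}(ii). For
$W=\sum_i\lambda_iS_i^2$ one has $\E e^{-uW/2}=e^{-L(u)/2}$ with
$L(u)=\sum_i\nu_i\log(1+u\lambda_i\sigma_i^2/\nu_i)$. By \eqref{eq:ident}, $M_1=M$,
$M_2=M\bar\xi$, and \eqref{eq:moment} holds with equality. Lemma~\ref{lem:tail} gives
\eqref{eq:goal}.

\textit{Step 2: reduction of the mixture model.} Condition on the scales, which may then
be treated as constants. For $\lambda\in(0,\infty)^k$, the expression
$X^2-\sum_i\lambda_iS_i^2$ is a quadratic form in the $Z_{ij}$. It is a rank-one form minus
a nonnegative form, and it is positive when all errors are equal and nonzero. It therefore
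has exactly one positive eigenvalue $\omega$, which is continuous in $\lambda$. Write the
other eigenvalues as $-\omega a_l$, with $a_l\ge0$. The probability that the form is
positive equals $\pr(Z^2>W)$, where $W=\sum_la_lZ_l^2$ and $Z,Z_1,Z_2,\ldots$ are
independent standard normal variables. Moreover $\E e^{-uW/2}=\Pi(u)^{-1/2}$, where
$\Pi(u)=\prod_l(1+ua_l)$. Put
\[
v_{ij}=\frac{\lambda_i\sigma_{ij}^2}{\omega n_i\nu_i},\qquad
x_{ij}=\frac{v_{ij}}{1+v_{ij}},\qquad x_i=\frac1{n_i}\sum_jx_{ij},\qquad
w_i=\frac{\nu_ix_i}{\lambda_i(1-x_i)},
\]
\[
A_i(u)=\frac1{n_i}\sum_j\frac{1}{1+uv_{ij}},\qquad
B_i(u)=\frac1{n_ix_i}\sum_j\frac{x_{ij}}{1+uv_{ij}},\qquad
F_i(u)=\prod_j(1+uv_{ij}).
\]
Let $e_i$ be the vector with entries $v_{ij}^{1/2}$. After division by $\omega$ the form
has matrix $gg^{\mathsf T}-Q$, where $g$ has blocks
$g_i=\{\nu_i/(n_i\lambda_i)\}^{1/2}e_i$, and $Q$ is block diagonal with blocks
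$Q_i=\operatorname{diag}(v_{ij})-e_ie_i^{\mathsf T}/n_i$. The rank-one formulas for
determinants and inverses give
\[
\det(I+uQ_i)=F_iA_i,\qquad
u\,g_i^{\mathsf T}(I+uQ_i)^{-1}g_i=\frac{\nu_i}{\lambda_i}\Big(\frac1{A_i}-1\Big),
\]
and consequently
\[
(1-u)\Pi(u)=\det(I+uQ-ugg^{\mathsf T})
=\Big\{1-\sum_i\frac{\nu_i}{\lambda_i}\Big(\frac1{A_i}-1\Big)\Big\}\prod_iF_iA_i .
\]
Since $A_i(1)=1-x_i$, the value $u=1$ shows that $\sum_iw_i=1$. This is \eqref{eq:norm};
take $p$ from Proposition~\ref{prop:support}(ii), so that $x_i=\xi_i$ and
$w_i=p_i\theta_i$. Substitute $\sum_iw_i$ for the leading $1$ in the braces and use
$A_i(u)-A_i(1)=(1-u)x_iB_i(u)$. The result is
\[
\Pi(u)=\Big(\sum_iw_i\frac{B_i}{A_i}\Big)\prod_iF_iA_i
\ge\prod_i(F_iA_i)^{1-w_i}(F_iB_i)^{w_i}=:e^{L(u)},
\]
by the arithmetic--geometric mean inequality. Each of $F_iA_i$ and $F_iB_i$ is a convex
combination of the polynomials $\prod_{l\ne j}(1+uv_{il})$. It equals $1$ at $u=0$, and
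its roots interlace those of $F_i$ and so are real and negative. Hence $L$ has the form
required in the moment condition, and it remains to prove \eqref{eq:moment}.

\textit{Step 3: the two moments.} Fix a sample, suppress its index, and put $b=1-\xi$.
Since $1+(1+t)v_j=(1+tx_j)/(1-x_j)$, its contribution to $L(1+t)$ is a constant plus
\begin{equation}\label{eq:contribution}
\sum_j\log(1+tx_j)+(1-w)\log\sum_j\frac{1-x_j}{1+tx_j}+w\log\sum_j\frac{x_j(1-x_j)}{1+tx_j}.
\end{equation}
Give the points $x_j$ three probability distributions, with weights proportional to
$1-x_j$, $x_j(1-x_j)$ and $x_j$, and call their variances $V_0$, $V_1$ and $V_2$. Write
the first mean as $\rho=\xi(1-r)$, so that $r<1$, and the second as $\rho+m$. From
$\sum_jx_j(1-x_j)=nb\rho$ it follows that $\sum_jx_j^2=n\xi(\xi+br)$, so the third mean
is $\xi+br=\rho+r$. The second distribution has density $x/\rho$ with respect to the
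first, and density $(1-x)/\{b(1-r)\}$ with respect to the third. Therefore
\[
V_0=\rho m,\qquad r-m=\frac{V_2}{b(1-r)}\ge V_1 .
\]
For the last inequality, bound $V_1$ by the second moment about $\rho+r$ and use
$1-x\le1$. In particular $0\le m\le r<1$.

Differentiation of \eqref{eq:contribution} at $t=0$ shows that the sample contributes
$n\xi-\rho-wm$ to $M_1$, and
\[
\sum_jx_j^2-(1-w)(\rho^2+2V_0)-w\{(\rho+m)^2+2V_1\}
\]
to $M_2$. Write these contributions as $\nu\xi+\Delta_1$ and $\nu\xi^2+\Delta_2$. Then
\begin{equation}\label{eq:Delta}
\Delta_1=\xi r-wm,\qquad
\Delta_2\ge\xi r\{nb+\xi(2-r)\}-2\xi(1-r)m-w\{m^2+2(r-m)\}.
\end{equation}
Put $K=2M-z^2=z^2-2\eta\bar\xi>0$. By \eqref{eq:ident}, the left side of
\eqref{eq:moment} equals
\[
\sum_i(K\Delta_{1i}+\eta\Delta_{2i})+\Big(\sum_i\Delta_{1i}\Big)^2 .
\]
It suffices to prove $K\Delta_1+\eta\Delta_2\ge0$ for each sample.

The lower bound for this quantity given by \eqref{eq:Delta} is concave in $m$, so only
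$m=0$ and $m=r$ need be checked. At both points it contains the factor $r$. At $m=0$ the
other factor is at least $(K+\eta)\xi+\eta\nu\xi b-2\eta w$. At $m=r$ the other factor is
affine in $r$, with the values $\eta(\nu-1)\xi b-K(w-\xi)$ at $r=0$ and
$\eta\nu\xi b-(K+\eta)(w-\xi)$ at $r=1$. Since $\nu\xi=Mp$, $w=p\theta$ and $\xi\ge p\xi$,
all three are nonnegative if
\begin{align}
\eta Mb+(K+\eta)\xi&\ge2\eta\theta,\label{eq:A}\\
\eta Mb\,(1-1/\nu)&\ge K(\theta-\xi),\label{eq:B}\\
\eta Mb&\ge(K+\eta)(\theta-\xi).\label{eq:C}
\end{align}

\textit{Step 4: the three inequalities.} The hypothesis on $z$ says that $\eta\ge\sqrt2$.
From $z^2=2\eta+1$ and \eqref{eq:ident},
\[
\eta M-(K+\eta)\Big(1+\frac{\bar\xi}{z^2}\Big)
=(\eta^2-2)+(\eta-1)^2(1-\bar\xi)-\frac{\eta}{z^2}\,\bar\xi(1-2\bar\xi).
\]
This is clearly nonnegative if $\bar\xi\ge1/2$. If $\bar\xi<1/2$, the subtracted term is
at most $1/16$, while the middle term is at least $(\sqrt2-1)^2/2>1/16$. Also
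$\theta-\xi=b+(\bar\xi-\xi)/z^2\le b(1+\bar\xi/z^2)$, and \eqref{eq:C} follows. The
integer $\nu$ exceeds $\kappa>3$, and $K\le z^2\le3\eta$, so
$(1-1/\nu)(K+\eta)\ge K$. Hence \eqref{eq:C} implies \eqref{eq:B}.

With $\bar b=1-\bar\xi$, the left side of \eqref{eq:A} minus the right side is
\[
G(b,\bar b)=\eta(\gamma+\eta\bar b)b+(\gamma+2\eta\bar b)(1-b)-2\eta-2\eta(b-\bar b)/z^2 .
\]
This is increasing in $\bar b$ and affine in $b$, and both arguments lie in $[b_0,1]$ by
\eqref{eq:b0}. It is therefore enough to note that
\begin{gather*}
G(1,b_0)/\eta\ge\tfrac87\eta-1-\tfrac{12}{7}z^{-2}>0,\\
(7\eta+4)\,G(b_0,b_0)=\eta(\eta-2)^2+3-b_0(\eta+1)\,\eta(2-\eta)\ge0 .
\end{gather*}
In the last line the subtracted term is nonpositive for $\eta\ge2$, and is at most $3$ for
$\eta<2$, because $\eta(2-\eta)\le1$. This proves \eqref{eq:moment}, and
Lemma~\ref{lem:tail} gives \eqref{eq:goal}. Thus \eqref{eq:main} holds conditionally on
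the scales, and hence unconditionally.
\end{proof}

The theorem also controls Welch's test in the form in which it is ordinarily used.

\begin{corollary}\label{cor:welch}
Let $\nu_0=\min_i\nu_i>\kappa$, and suppose that
\[
z_0=z\Big\{\frac{1+\gamma/\nu_0}{1+\gamma/(\nu_0-\kappa)}\Big\}^{1/2}\ge1 .
\]
In the normal model the uncorrected Welch--Satterthwaite test of nominal level
$\varepsilon$ has size at most $\pr(\abs Z>z_0)$, for every $k$.
\end{corollary}

\begin{proof}
Put $\hat f=\norm S^{-4}\sum_iS_i^4/\nu_i\le1/\nu_0$. By Lemma~\ref{lem:student} the squared
critical value of the test is at least
$z^2(1+\gamma\hat f)\ge z_0^2\{1+\gamma\hat f\nu_0/(\nu_0-\kappa)\}$. Since $\gamma$ and
$\kappa$ increase with $z$, the right side is at least the value of $d(S)^2/\norm S^2$ for
the normal critical value $z_0$. Apply Theorem~\ref{thm:main} at $z_0$.
\end{proof}

For $\varepsilon=0.05$ the size is thus at most $0.0527$ if every sample has at least 20
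observations, and at most $0.0512$ with 30. The next result bounds the cost of the
correction.

\begin{proposition}\label{prop:accuracy}
In the normal model, scaled so that $\sum_i\sigma_i^2=1$, let $\nu_i\ge\kappa+1/2$ for all
$i$. There is a constant $C$, depending only on $\varepsilon$, such that
\[
0\le\pr\big(\abs X\le d(S)\big)-(1-\varepsilon)\le C\sum_i\frac{\sigma_i^4}{\nu_i^2}.
\]
\end{proposition}

\begin{proof}
The lower bound is Theorem~\ref{thm:main}. Put $f_1=\sum_i\sigma_i^4/\nu_i\le1$ and
$f_2=\sum_i\sigma_i^4/\nu_i^2$, so that $f_1^2\le\sum_i\sigma_i^6/\nu_i^2\le f_2$. Then
$d(S)^2=z^2(1+D)$, where
\[
D=\delta+\gamma R,\qquad \delta=\norm S^2-1,\qquad R=\frac N{1+\delta},\qquad
N=\sum_i\frac{S_i^4}{\nu_i-\kappa}.
\]
All implied constants below depend only on $\varepsilon$. The chi-squared moments give
$\E\delta=0$, $\E\delta^2=2f_1$, $\E\delta^3=O(f_2)$, $\E\delta^6=O(f_1^3)$,
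$\E N=f_1+O(f_2)$ and $\E\delta N=O(f_2)$, and Minkowski's inequality gives
$\E N^3=O(f_1^3)$. One has $R\le2N$ if $\delta\ge-1/2$, and $R\le2\norm S^2\le4\delta^2$
otherwise, so $\E R^3=O(f_1^3)$. H\"older's inequality and the identities
$R=N-\delta R=N-\delta N+\delta^2R$ now give $\E R=f_1+O(f_2)$ and $\E\delta R=O(f_2)$, and then
\[
\E D=\gamma f_1+O(f_2),\qquad \E D^2=2f_1+O(f_2),\qquad \E D^3=O(f_2).
\]
By \eqref{eq:craig} the fourth derivative of $h$ is positive, so $h$ lies above its cubic
Taylor polynomial at $z^2$. Therefore
\[
\pr\big(\abs X>d(S)\big)=\E h\{z^2(1+D)\}
\ge\varepsilon+z^2f_1\{\gamma h'(z^2)+z^2h''(z^2)\}-Cf_2 .
\]
The middle term vanishes, because $h'(q)=-(2\pi q)^{-1/2}e^{-q/2}$.
\end{proof}

For $k$ samples with equal variances and a common $\nu>2$ covered by
Proposition~\ref{prop:accuracy}, the excess coverage is $O(k^{-1}\nu^{-2})$. As
$k\to\infty$, the ratio of $d(S)$ to the half-width for known variances tends to $1$. For
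the fiducial half-width the central limit theorem gives the limit $\{\nu/(\nu-2)\}^{1/2}$,
which is $1.41$ for samples of five. For two samples of ten with equal standard errors and
$\varepsilon=0.05$, the multiplier $d(S)/\norm S$ is $2.156$, against $2.101$ for Welch
and $2.262$ for Hsu and Banerjee. The new interval is not always the shorter one: when one of
the two standard errors dominates, its multiplier approaches $2.335$, while the others
approach $2.262$.

Some correction is unavoidable. In the normal model take $k=2$, $\nu_1=\nu\ge2$,
$\sigma_1=z$ and a known $\sigma_2=1$. On the event $S_1^2\le1/z$ the uncorrected degrees
of freedom are at least $2z^2$, so the half-width is at most $2z$ by
Lemma~\ref{lem:student}. The error probability is then at least
$\pr(\abs Z>2)\pr(\chi^2_\nu\le\nu/z^3)$, whose ratio to $\varepsilon$ is unbounded as
$z\to\infty$. It is not claimed that the constants $\kappa$ and $1+2\sqrt2$ are best
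possible.

In the normal model, components with known variance are included by letting
$\nu_i\to\infty$. A sample with $\nu_i\le\kappa$ can be left out of \eqref{eq:d} and its
term $t_{\nu_i}^2S_i^2$ added to $d(S)^2$, as in \citet{Banerjee61}. The variable $W$ of
Step 1 is then replaced by a convex combination of variables $W_j$ with
$\E h(W_j)\le\varepsilon$, and validity is preserved because $h$ is convex.

\begin{thebibliography}{99}\small

\bibitem[Bakirov and Sz\'ekely(2006)]{BakirovSzekely06}
Bakirov, N. K. and Sz\'ekely, G. J. (2006). Student's $t$-test for Gaussian scale mixtures.
\emph{J. Math. Sci.} 139, 6497--6505.

\bibitem[Banerjee(1961)]{Banerjee61}
Banerjee, S. (1961). On confidence interval for two-means problem based on separate
estimates of variances and tabulated values of $t$-table. \emph{Sankhy\=a} A 23, 359--378.

\bibitem[Craig(1991)]{Craig91}
Craig, J. W. (1991). A new, simple and exact result for calculating the probability of
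error for two-dimensional signal constellations. \emph{Proc. IEEE MILCOM '91}, 571--575.

\bibitem[Fisher(1935)]{Fisher35}
Fisher, R. A. (1935). The fiducial argument in statistical inference.
\emph{Ann. Eugenics} 6, 391--398.

\bibitem[Fujikoshi and Mukaihata(1993)]{FujikoshiMukaihata93}
Fujikoshi, Y. and Mukaihata, S. (1993). Approximations for the quantiles of Student's $t$
and $F$ distributions and their error bounds. \emph{Hiroshima Math. J.} 23, 557--564.

\bibitem[Hsu(1938)]{Hsu38}
Hsu, P. L. (1938). Contribution to the theory of ``Student's'' $t$-test as applied to the
problem of two samples. \emph{Statist. Res. Mem.} 2, 1--24.

\bibitem[Ibragimov and M\"uller(2016)]{IbragimovMuller16}
Ibragimov, R. and M\"uller, U. K. (2016). Inference with few heterogeneous clusters.
\emph{Rev. Econ. Statist.} 98, 83--96.

\bibitem[JCGM(2008)]{JCGM08}
JCGM (2008). \emph{Evaluation of measurement data: Guide to the expression of uncertainty
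in measurement}. JCGM 100:2008.

\bibitem[Linnik(1964)]{Linnik64}
Linnik, Yu. V. (1964). On A. Wald's test comparing two normal samples.
\emph{Theory Probab. Appl.} 9, 14--27.

\bibitem[Robinson(1976)]{Robinson76}
Robinson, G. K. (1976). Properties of Student's $t$ and of the Behrens--Fisher solution to
the two means problem. \emph{Ann. Statist.} 4, 963--971.

\bibitem[Satterthwaite(1946)]{Satterthwaite46}
Satterthwaite, F. E. (1946). An approximate distribution of estimates of variance
components. \emph{Biometrics Bull.} 2, 110--114.

\bibitem[Taraldsen(2026)]{Taraldsen26}
Taraldsen, G. (2026). Validity of the Behrens--Fisher solution. arXiv:2611.06987.

\bibitem[Wallace(1959)]{Wallace59}
Wallace, D. L. (1959). Bounds on normal approximations to Student's and the chi-square
distributions. \emph{Ann. Math. Statist.} 30, 1121--1130.

\bibitem[Wang and Liu(2026)]{WangLiu26}
Wang, X. and Liu, C. (2026). Revisiting the Behrens--Fisher problem: validity-first
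optimality. arXiv:2606.07847.

\bibitem[Wang(1971)]{Wang71}
Wang, Y. Y. (1971). Probabilities of the type I errors of the Welch tests for the
Behrens--Fisher problem. \emph{J. Amer. Statist. Assoc.} 66, 605--608.

\bibitem[Watson(1959)]{Watson59}
Watson, G. N. (1959). A note on gamma functions. \emph{Edinburgh Math. Notes} 42, 7--9.

\bibitem[Welch(1947)]{Welch47}
Welch, B. L. (1947). The generalization of `Student's' problem when several different
population variances are involved. \emph{Biometrika} 34, 28--35.

\end{thebibliography}

\end{document}
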